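\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{}{0pt}{}[.\ \ ]
\titlespacing{\subsubsection}{0pt}{2ex}{0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\Jbb}{\mathbb J}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\hN}{\widehat N}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Cauchy stability of Einstein areal flows.\\
\Large A short proof based on the lapse equation}
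\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B.~Le Floch and P.G.~LeFloch on the finite-energy Cauchy stability of Einstein--Euler and Einstein--Navier--Stokes flows with $\Tbb^2$ symmetry on $\Tbb^3$. The norms in that theorem are dominated by integrals of one function, the lapse times the absolute mean curvature of the areal slices. First, Raychaudhuri's identity bounds its integral in space. Second, one averaging lemma turns this bound into pointwise bounds on the lapse, the orbit metric, and the twists. Third, coercivity of the stress compares the same function with the time derivative of the logarithm of the lapse, so the fundamental theorem of calculus bounds its integral in time. The bound on the parallel momentum per particle is propagated by minimizing over arcs, without characteristics or division by the density. All three matter models, both time orientations, and vacuum are treated at once.
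\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Self-gravitating fluids in areal gauge}

\subsubsection{The stability problem}

We consider self-gravitating fluids on $I\times\Tbb^3$ that are invariant under the translations of a two-torus. The time variable $t\in I=[t_0,t_1]\subset\RR\setminus\{0\}$ is the signed area of the orbits, which expand if $t_0>0$ and contract if $t_0<0$. The question is whether the energy of the data, however large, controls the solution on both spacelike and timelike slices. B.~Le Floch and P.G.~LeFloch answered it in \cite[Theorem~1.2]{LL}. We give a simpler proof of their theorem, starting from the covariant field equations and using no estimate from~\cite{LL}.

\subsubsection{Three matter models}

The models of~\cite{LL} have a matter stress tensor $T$ and a particle current $N$, and their equations can be written together as
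\begin{equation}\label{eq:system}
\Ric-\tfrac12Rg=T+t\Omega\sigma\,\pi^\parallel,
\qquad \dive T=-\sigma e_0,
\qquad \dive N=\delta,
\qquad \sigma,\delta\geq0 .
\end{equation}
Here $\Omega$ and $e_0$ are the lapse and the future unit normal of the areal slices, and $\pi^\parallel$ is the metric induced on the orbits. The Euler model has $\sigma=\delta=0$. Of the two Navier--Stokes models, the particle-production model has $\sigma=0$ and the dissipated-energy model has $\delta=0$. In each case the production density of~\cite{LL} is $\mathfrak d_*=\sigma+\delta$.

\subsubsection{Earlier work}

Global areal foliations were constructed by Berger, Chru\'sciel, Isenberg, and Moncrief~\cite{BCIM} in vacuum, and by Andr\'easson~\cite{A} and Andr\'easson, Rendall, and Weaver~\cite{ARW} for Vlasov matter. Energy monotonicity, and the device of estimating a metric coefficient through its spatial mean and oscillation, go back to these works; see also Weaver~\cite{W}. Weakly regular solutions were studied by LeFloch and Rendall~\cite{LR} and by LeFloch and Smulevici~\cite{LS}. The works closest to ours are~\cite{LL} and its predecessor~\cite{LL1} on weak Einstein--Euler flows. The dissipative models belong to the divergence-type framework of Geroch and Lindblom~\cite{GL}.

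\subsection{Statement and method}

\subsubsection{Stability of Cauchy developments}

Section~\ref{sec:variables} defines the fluid momentum $\Jbb$, the derivatives $\Pbb,\Qbb$ of the orbit metric, the twist $K$, the conformal length function $\ell$, the total conformal length $\Lcal$, and the energy $\Ecal$. Following~\cite{LL}, we set
\[
\Phi=(\Jbb,\Pbb,\Qbb),\qquad \Psi=(\ell,\log\Omega,K).
\]
A $BV$ norm is the sum of the supremum norm and the total variation. With $Y,Z$ the generators of the symmetry, the parallel momentum per particle is bounded by $C^\parallel$ when
\begin{equation}\label{eq:par}
|T(e_0,Y)|+|T(e_0,Z)|\leq C^\parallel N^0 .
\end{equation}
A fluid moving orthogonally to the orbits is the special case in which the left-hand side vanishes.

\begin{theorem}[Cauchy stability of Einstein areal flows, {\cite[Theorem~1.2]{LL}}]\label{thm:main}
Fix one of the three models of Section~\ref{sec:models} and the conformal modulus $\tau_*$ of one initial orbit. Consider a regular flow on $I\times\Tbb^3$ such that
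\begin{itemize}
\item $\Ecal(t_0)\leq\mathcal I_0$ and $\|\Psi(t_0,\cdot)\|_{BV}\leq\mathcal I_0$;
\item $\Lcal\geq\Lcal_{\min}>0$ on $I$, where one may take $\Lcal_{\min}=\Lcal(t_0)$ if $t_0>0$;
\item \eqref{eq:par} holds at $t=t_0$ for some $C^\parallel>0$.
\end{itemize}
Then the following assertions hold.
\begin{enumerate}
\item The inequality \eqref{eq:par} holds on all of $I\times\Tbb^3$, with the same constant.
\item There is a constant $C=C(\mathcal I_0,t_0,t_1,\Lcal_{\min}^{-1},C^\parallel)$ such that
\[
\sup_{t\in I}\Bigl(\|\Phi\|_{L^2(\Tbb^3,dV^{(3)})}+\|\Psi(t,\cdot)\|_{BV}\Bigr)
+\sup_{x\in\Sbb^1}\Bigl(\|\Phi\|_{L^2(I\times\Tbb^2,dV^{(1+2)})}+\|\Psi(\cdot,x)\|_{BV}\Bigr)\leq C.
\]
\item The total production satisfies $\int_{I\times\Tbb^3}\mathfrak d_*\,dV^{(1+3)}\leq C$.
\item The constant $C$ does not depend on the relaxation rate map. No lower or upper bound on the density, and no bound on the rapidity, is required.
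\end{enumerate}
\end{theorem}

Our formulation makes three conventions of~\cite{LL} explicit. The modulus $\tau_*$, which is prescribed with the data and normalizes $Y,Z$ in~\eqref{eq:par}, is held fixed. The particle law in~\eqref{eq:system} counts among the equations of each model. The convexity required of the particle current has its usual global meaning. These points are discussed in Section~\ref{sec:conventions}.

\subsubsection{Three simplifications}

Let $h=2\Omega\,|\dive e_0|$, which is the density of the energy $\Ecal$.
\begin{itemize}
\item \emph{The timelike estimate is the lapse equation.} In \cite[Section~8.4]{LL}, the momentum equation is integrated over rectangles, the variation in $x$ of a time integral is estimated, and that integral is then averaged. We instead compare $h$ pointwise with $\partial_t\log\Omega$ and integrate in $t$.

\item \emph{One lemma gives all pointwise bounds on the geometry.} Any function whose first derivatives are $O(h)$ has bounded oscillation. This replaces the weighted volumes, the Gronwall argument coupling volume and lapse, and the separate treatments of the twists and of the orbit metric in \cite[Sections~8.2--8.3]{LL}. In particular the orbit metric is bounded before any timelike estimate is known.

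\item \emph{The maximum principle is a statement about one sign.} In \cite[Section~7]{LL}, transport equations for the momentum per particle are derived model by model, solved along characteristics, and renormalized to reach vacuum. We observe that \eqref{eq:par} asserts the sign of four currents, and we propagate this sign directly.
\end{itemize}
From~\cite{LL} we take the variables, the energy and its relation to the mean curvature, the Killing components of the twist, and the comparison of $\lambda$ with its value at an endpoint of $I$. The alignment and Euler coercivity properties in Lemma~\ref{lem:matter} were also observed there. All of these facts are proved again below.

\subsection{Organization of the paper}

Section~\ref{sec:variables} describes the geometry and the matter. Section~\ref{sec:max} proves assertion~1, and Section~\ref{sec:estimates} proves the remaining assertions. Section~\ref{sec:conclusion} comments on the hypotheses. The curvature calculation is in Appendix~\ref{sec:appendix}.

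\section{Geometry and matter variables}\label{sec:variables}

\subsection{Areal geometry and field equations}

\subsubsection{Metric and frame}

In coordinates $x,y,z$ of period one, the metric is
\[
g=\Omega^2(-dt^2+\lambda^2dx^2)+|t|e^P\bigl(dy+Q\,dz+(G+QH)\,dx\bigr)^2+|t|e^{-P}(dz+H\,dx)^2 .
\]
Its coefficients depend on $(t,x)$, and $\Omega,\lambda>0$. The Killing fields are $Y=\partial_y$ and $Z=\partial_z$, and the modulus of an orbit is $Q+ie^{-P}$. Components are taken in the orthonormal frame
\begin{equation}\label{eq:frame}
e_0=\frac{\partial_t}{\Omega},\qquad
e_1=\frac{\partial_x-GY-HZ}{\Omega\lambda},\qquad
e_2=\frac{e^{-P/2}}{|t|^{1/2}}\,Y,\qquad
e_3=\frac{e^{P/2}}{|t|^{1/2}}\,(Z-QY).
\end{equation}
For $a=0,1$ we put $P_a=e_a(P)$ and $Q_a=e^Pe_a(Q)$, and we write $\Pbb=(P_0,P_1)$ and $\Qbb=(Q_0,Q_1)$. The twist $K=K_2e_2+K_3e_3$ is the part of $[e_1,e_0]$ tangent to the orbits. Bars denote Euclidean norms of frame components. Finally, $\ell(t,x)=\int_0^x\lambda(t,x')\,dx'$ for $0\leq x\leq1$, and $\Lcal(t)=\ell(t,1)$.

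After integration over the orbits, the volume elements are $dV^{(3)}=|t|\Omega\lambda\,dx$, $dV^{(1+2)}=|t|\Omega\,dt$, and $dV^{(1+3)}=|t|\Omega^2\lambda\,dt\,dx$. An invariant vector field $W=W^me_m$ satisfies
\begin{equation}\label{eq:div}
|t|\Omega^2\lambda\,\dive W=\partial_t\bigl(|t|\Omega\lambda W^0\bigr)+\partial_x\bigl(|t|\Omega W^1\bigr).
\end{equation}

\subsubsection{Energy density}

We define
\begin{gather*}
M^{00}=2T_{00}+\tfrac12\bigl(|\Pbb|^2+|\Qbb|^2+|K|^2\bigr),\qquad
M^{11}=2T_{11}+\tfrac12\bigl(|\Pbb|^2+|\Qbb|^2-|K|^2\bigr),\\
M^{01}=-2T_{01}-P_0P_1-Q_0Q_1,\qquad
S=P_1^2+Q_1^2+3T_{00}-T_{11}-T_{22}-T_{33}.
\end{gather*}
The energy of~\cite{LL} is
\[
\Ecal(t)=\int_{\Sbb^1}h\,\lambda\,dx,\qquad h=|t|\Omega^2M^{00}+\frac{3}{2|t|}.
\]
The following consequences of the first equation in~\eqref{eq:system} are derived in Appendix~\ref{sec:appendix}.

\begin{proposition}[Field equations in areal gauge]\label{prop:equations}
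For $X\in\{Y,Z\}$, let $c_X=t\,g(K,X)$. Then
\begin{gather}
\partial_t\log\lambda=\frac t2\Omega^2(M^{00}-M^{11}),\label{eq:lambda}\\
\partial_t\log\Omega=\frac t2\Omega^2M^{11}-\frac1{4t},\qquad
\lambda^{-1}\partial_x\log\Omega=-\frac t2\Omega^2M^{01},\label{eq:lapse}\\
\partial_tc_X=2t\Omega\,T(e_1,X),\qquad
\lambda^{-1}\partial_xc_X=2t\Omega\,T(e_0,X),\label{eq:twist}\\
\frac{d}{dt}(t\Ecal)=\int_{\Sbb^1}(S-2t\Omega\sigma)\,|t|\Omega^2\lambda\,dx.\label{eq:energy}
\end{gather}
\end{proposition}

\subsection{Euler and Navier--Stokes models}\label{sec:models}

We list only those assumptions of~\cite{LL} that we use. A flow is \emph{regular} if, on the closed slab, the metric coefficients are $C^2$, the matter variables are $C^1$, the fields $T,N,\sigma,\delta$ are continuous, and \eqref{eq:system} holds. The two balance laws need only hold in the sense of distributions.

\subsubsection{Perfect fluids}

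The pressure $p\in C^1([0,\infty))$ satisfies $p(0)=0$ and $0\leq p'<1$, and $p'$ has a positive limit at infinity. The momentum $\Jbb$ is future causal, possibly null or zero, and determines the density $\mu$ through $-\Jbb\cdot\Jbb=2(\mu+p)$. One sets
\begin{equation}\label{eq:euler}
T=\tfrac12\,\Jbb\otimes\Jbb+pg,\qquad N=\hN(\mu)\,\Jbb,\qquad
\frac{d\log\hN}{d\mu}=\frac{1-p'}{2(\mu+p)}.
\end{equation}
Since $p'(0)<1$, the function $\hN$ extends continuously by $\hN(0)=0$.

Here the particle law is automatic. Contracting $\dive T=0$ with $\Jbb$ gives $2(\mu+p)\dive\Jbb+(1-p')\Jbb(\mu)=0$, so $\dive N=0$ where $\mu>0$. Hence $\dive\bigl((\hN-\epsilon)^+\Jbb\bigr)=-\epsilon\,\mathbf 1_{\{\hN>\epsilon\}}\dive\Jbb$ on the whole slab. Letting $\epsilon\to0$ gives $\dive N=0$ across vacuum as well.

\subsubsection{Dissipative fluids}

The state is $\Xi=(\beta,\zeta)$, where $\beta=\hN\Jbb/(\mu+p)$ is future timelike and the symmetric tensor $\zeta$ lies in a domain $\mathscr F\ni0$. A smooth covariant potential $\chi(\Xi)$ generates
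\[
\phi^\alpha=\frac{\partial\chi}{\partial\beta_\alpha},\qquad
T^{\alpha\gamma}=\frac{\partial\phi^\alpha}{\partial\beta_\gamma},\qquad
A^{\alpha\gamma\nu}=\frac{\partial\phi^\alpha}{\partial\zeta_{\gamma\nu}},\qquad
N^\alpha=\phi^\alpha-\Xi\cdot\partial_\Xi\phi^\alpha .
\]
The tensors $T,N$ reduce to~\eqref{eq:euler} at $\zeta=0$, and they extend continuously to vacuum as functions of $(\Jbb,\zeta)$. The field $\zeta$ obeys $\dive A=-\mathscr B$, where the relaxation rate map $\mathscr B$ satisfies $\mathfrak d=\zeta\cdot\mathscr B\geq0$. The particle-production and dissipated-energy models are given by $(\sigma,\delta)=(0,\mathfrak d)$ and $(\sigma,\delta)=(\mathfrak d/\beta^0,0)$, respectively. Their particle law comes from the chain rule $\dive\phi=T\cdot\nabla\beta+A\cdot\nabla\zeta$, which yields
\begin{equation}\label{eq:chain}
\dive N=-\beta\cdot\dive T-\zeta\cdot\dive A=\mathfrak d-\sigma\beta^0=\delta .
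\end{equation}
The potential is subject to four conditions.
\begin{enumerate}
\item[(H1)] \emph{Dominant energy} \cite[Definition~5.1]{LL}: $T(U,V)\geq0$ for all future causal $U,V$.

\item[(H2)] \emph{Adaptation to the torus} \cite[Definition~6.6]{LL}: $\zeta=\xi_\perp(g-\pi^\parallel)+\xi_\parallel\pi^\parallel$, and $\chi$ is a function of $\beta_0^2-\beta_1^2$, $\beta_2^2+\beta_3^2$, $\xi_\perp$, and $\xi_\parallel$.

\item[(H3)] \emph{Coercivity} \cite[Definition~8.4]{LL}: for each $\Lambda>0$ there are $C_1,c_2>0$ such that
\[
|T_{02}|+|T_{03}|\leq\Lambda N^0\quad\Longrightarrow\quad c_2\,(T_{00}+J_0^2)\leq T_{11}+C_1 .
\]

\item[(H4)] \emph{Convexity} \cite[Section~5.1, third requirement]{LL}: $-N^0$ is convex in the conserved variables $\partial_\Xi\phi^0$, that is, it lies above its tangent planes.
\end{enumerate}

\subsection{Properties of the matter}

\begin{lemma}[Algebraic properties]\label{lem:matter}
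\leavevmode
\begin{enumerate}
\item[(a)] The Euler model also satisfies {\rm(H1)} and {\rm(H3)}.
\item[(b)] In all three models, if $c\in\RR$ and $X$ is tangent to the orbits, then $W=cN+T(X,\cdot)^\sharp$ satisfies $|W^1|\leq|W^0|$.
\item[(c)] In the Navier--Stokes models, $N^0\leq C_0(1+T_{00})$, with $C_0$ depending only on $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (H1) is classical for $0\leq p\leq\mu$, and it passes to null $\Jbb$ by continuity. By~\eqref{eq:euler} we have $0\leq(\log\hN)'\leq1/(2\mu)$, so $\hN^2\leq C(1+\mu)$. The behavior of $p'$ at infinity gives $\mu\leq C(1+p)$. The premise of (H3) reads $|J_2|+|J_3|\leq2\Lambda\hN$. Therefore
\[
2T_{00}\leq J_0^2=J_1^2+J_2^2+J_3^2+2(\mu+p)\leq C_\Lambda\bigl(1+\tfrac12J_1^2+p\bigr)=C_\Lambda(1+T_{11}).
\]

(b) For the Euler model, $(W^0,W^1)$ is a multiple of $(J^0,J^1)$. Under (H2), we have $\phi^a=\psi\beta^a$ for $a=0,1$ and some scalar $\psi(\Xi)$. Hence $T^{am}=(\partial\psi/\partial\beta_m)\beta^a$ for $m=2,3$, and $N^a=-(\Xi\cdot\partial_\Xi\psi)\beta^a$. Thus $(W^0,W^1)$ is a multiple of $(\beta^0,\beta^1)$. The inequality follows from causality and extends to vacuum by continuity.

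(c) The function $-N^0$ is the Legendre transform of $\phi^0$, so its gradient in the conserved variables is $\Xi$. Fix an equilibrium state at rest, $\bar\Xi=(b\,e_0^\flat,0)$ with $b>0$. The tangent plane at this state gives
\begin{equation}\label{eq:tangent}
-N^0\geq\bar\Xi\cdot\partial_\Xi\phi^0(\Xi)-\phi^0(\bar\Xi)=-b\,T_{00}-\phi^0(\bar\Xi).
\end{equation}
This is the usual relative entropy inequality~\cite{D}.
\end{proof}

The dominant energy condition gives $|T_{mn}|\leq T_{00}$ for all frame indices, as one sees by testing it on $e_0$ and $e_0\pm e_i$. In all three models we therefore have
\begin{equation}\label{eq:dec}
|M^{01}|\leq M^{00},\qquad |M^{11}|\leq M^{00},\qquad 0\leq S\leq3M^{00}.
\end{equation}

\section{A maximum principle valid through vacuum}\label{sec:max}

\subsubsection{Minimizing over arcs}

Passing to a primitive is a familiar method for one-dimensional continuity equations~\cite{BJ,G}. We need only the following elementary version.

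\begin{lemma}[Propagation of a sign]\label{lem:sign}
Let $w,f$ be continuous on $I\times\Sbb^1$. Suppose that $\partial_tw+\partial_xf\geq0$ in distributions, and that $f=0$ wherever $w=0$. If $w(t_0,\cdot)\geq0$, then $w\geq0$ everywhere.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. By periodicity, the function
\[
F(t,a,b)=\int_a^bw(t,x)\,dx+\epsilon(t-t_0),\qquad t\in I,\quad a\leq b\leq a+1,
\]
attains its minimum at some $(t,a,b)$. Suppose that this minimum is negative, so that $t>t_0$ and $a<b$. Either $b=a+1$, or both endpoints can be varied and $w(t,a)=w(t,b)=0$. In both cases $f(t,a)=f(t,b)$. Since $w,f$ are continuous, we may integrate the inequality over $[s,t]\times[a,b]$. This gives
\[
F(t,a,b)-F(s,a,b)\geq\int_s^t\bigl(\epsilon+f(t',a)-f(t',b)\bigr)\,dt'>0
\]
for $s<t$ close to $t$, contradicting minimality. Hence $F\geq0$. Letting $\epsilon\to0$, we see that $w(t,\cdot)$ has non-negative integral on every arc.
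\end{proof}

\subsubsection{Proof of assertion 1}

For each of the four Killing fields $X=\pm Y\pm Z$, set $W=C^\parallel N+T(X,\cdot)^\sharp$. Inequality~\eqref{eq:par} says exactly that $W^0\geq0$ for all four choices. Killing's equation and~\eqref{eq:system} give
\[
\dive W=C^\parallel\delta-\sigma\,g(e_0,X)=C^\parallel\delta\geq0 .
\]
By \eqref{eq:div} and Lemma~\ref{lem:matter}(b), Lemma~\ref{lem:sign} applies to $w=|t|\Omega\lambda W^0$ and $f=|t|\Omega W^1$. \qed

\section{Spacelike and timelike estimates}\label{sec:estimates}

In this section, the constants implicit in $\lesssim$ and $\simeq$ depend only on the quantities allowed in Theorem~\ref{thm:main}. We write $|Df|=|\partial_tf|+\lambda^{-1}|\partial_xf|$. Note that $|t|\simeq1$ and $h\gtrsim1$.

\subsection{The integral of the energy density in space}

By \eqref{eq:dec}, the integral of $S|t|\Omega^2\lambda$ lies in $[0,3\Ecal]$. For either sign of $t$, identity~\eqref{eq:energy} thus gives
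\[
\Ecal'(t)+2\int_{\Sbb^1}\Omega\sigma\,|t|\Omega^2\lambda\,dx\leq\frac{2}{|t|}\,\Ecal(t).
\]
By Gronwall's inequality,
\begin{equation}\label{eq:space}
\sup_{t\in I}\int_{\Sbb^1}h\,\lambda\,dx+\int_{I\times\Tbb^3}\Omega\sigma\,dV^{(1+3)}\lesssim1 .
\end{equation}

\subsection{Pointwise bounds}

\subsubsection{Averaging against a fixed measure}

By \eqref{eq:lambda} and~\eqref{eq:dec}, we have $t\,\partial_t\lambda\geq0$. Let $t_*=t_0$ in the expanding case and $t_*=t_1$ in the contracting case. Then $\lambda(t_*,x)\leq\lambda(t,x)$ on the whole slab. In particular $\Lcal$ is smallest at $t_*$.

\begin{lemma}[Bounded oscillation]\label{lem:osc}
If $f\in C^1(I\times\Sbb^1)$ and $|Df|\lesssim h$, then $\sup f-\inf f\lesssim1$.
\end{lemma}

\begin{proof}
Let $\bar f(t)=\Lcal(t_*)^{-1}\int_{\Sbb^1}f(t,x)\lambda(t_*,x)\,dx$. By~\eqref{eq:space},
\[
|f(t,x)-\bar f(t)|\leq\int_{\Sbb^1}|\partial_xf|\,dx\lesssim1,
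\qquad
|\bar f'(t)|\leq\frac1{\Lcal_{\min}}\int_{\Sbb^1}|\partial_tf|\,\lambda\,dx\lesssim1 .\qedhere
\]
\end{proof}

\begin{proposition}[Lapse, orbit metric, and twist]\label{prop:pointwise}
One has
\[
|\log\Omega|+|P|+|Q|+|K|\lesssim1,\qquad |D\log\Omega|+|DK_2|+|DK_3|\lesssim h .
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:osc} in turn to $\log\Omega$, $P$, $Q$, $c_Y$, and $c_Z$. Each of these functions is bounded in terms of $\mathcal I_0$, $t_0$, and $\tau_*$ on the initial orbit of modulus $\tau_*$.

By \eqref{eq:lapse} and~\eqref{eq:dec}, $|D\log\Omega|\leq h$. Hence $\Omega\simeq1$, and so $h\simeq1+M^{00}$. Next, $|DP|\lesssim|\Pbb|\lesssim h$, so $P$ is bounded. Then $|DQ|\lesssim e^{-P}|\Qbb|\lesssim h$, so $Q$ is bounded.

By~\eqref{eq:frame}, the change of basis between $(Y,Z)$ and $(e_2,e_3)$ is now bounded in both directions. Equation~\eqref{eq:twist} gives $|Dc_X|\lesssim T_{00}\lesssim h$, so $c_Y$ and $c_Z$ are bounded. Finally,
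\[
K_2=\frac{e^{-P/2}}{t|t|^{1/2}}\,c_Y,\qquad K_3=\frac{e^{P/2}}{t|t|^{1/2}}\,(c_Z-Qc_Y),
\]
and the bounds on $K$ and its derivatives follow by the product rule.
\end{proof}

\subsection{The integral of the energy density in time}

Assertion~1 and the bounds on $P,Q$ give $|T_{02}|+|T_{03}|\lesssim N^0$. Therefore (H3) yields
\begin{equation}\label{eq:coercive}
c_2\,(T_{00}+J_0^2)\leq T_{11}+C_1
\end{equation}
on the whole slab. Since $K$ is bounded, there is a constant $C_2\lesssim1$ such that
\[
M^{11}+C_2\geq1+2c_2T_{00}+\tfrac12\bigl(|\Pbb|^2+|\Qbb|^2+|K|^2\bigr)\gtrsim h .
\]
We multiply by $|t|\Omega^2\simeq1$ and use the first equation in~\eqref{eq:lapse}. For some $C_3\lesssim1$, we obtain
\begin{equation}\label{eq:key}
h\lesssim C_3+2\sgn(t)\,\partial_t\log\Omega .
\end{equation}
The sign of $t$ is constant on $I$, and $\log\Omega$ is bounded. Integration at fixed $x$ therefore gives
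\begin{equation}\label{eq:time}
\sup_{x\in\Sbb^1}\int_Ih\,dt\lesssim1 .
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm:main}}

\subsubsection{Norms}

Causality, \eqref{eq:coercive}, and $T_{11}\leq T_{00}$ give $|\Jbb|^2\leq2J_0^2\lesssim1+T_{00}$. Together with Proposition~\ref{prop:pointwise}, this shows that
\[
|t|\Omega\,|\Phi|^2+|D\log\Omega|+|DK_2|+|DK_3|\lesssim h .
\]
We integrate against $\lambda\,dx$ using~\eqref{eq:space}, and against $dt$ using~\eqref{eq:time}. This bounds both $L^2$ norms of $\Phi$ and both total variations of $\log\Omega$ and $K$, whose supremum norms are already bounded. The function $\ell$ is monotone in each variable and satisfies $0\leq\ell\leq\Lcal\leq\frac23|t|\Ecal\lesssim1$. Its two $BV$ norms are thus bounded too, and assertion~2 follows.

\subsubsection{Production}

The integral of $\sigma$ is bounded by~\eqref{eq:space}, because $\Omega\simeq1$. The term $\delta$ occurs only in the particle-production model. There \eqref{eq:div}, the inequality $N^0\geq0$ contained in~\eqref{eq:par}, and Lemma~\ref{lem:matter}(c) give
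\[
\int_{I\times\Tbb^3}\delta\,dV^{(1+3)}
=\Bigl[\int_{\Tbb^3}N^0\,dV^{(3)}\Bigr]_{t_0}^{t_1}
\leq C_0\int_{\{t=t_1\}}(1+T_{00})\,dV^{(3)}\lesssim\Ecal(t_1)\lesssim1 .
\]
This is assertion~3. The map $\mathscr B$ entered only through the signs of $\sigma$ and $\delta$, and no step restricted the density or the rapidity. This is assertion~4. \qed

\section{Conclusions}\label{sec:conclusion}

\subsection{In summary}

The energy bounds the lapse, and by~\eqref{eq:key} the lapse bounds the energy on timelike slices. The estimates do not use the wave-map equations for $P,Q$, the longitudinal momentum equation, or the evolution equation for $\zeta$. Two hypotheses of \cite[Theorem~1.2]{LL} are not needed either: the bound on the initial volume and the invariant-domain property of the relaxation model.

\subsection{On the conventions}\label{sec:conventions}

\subsubsection{The modulus}

The constant $C^\parallel$ measures something only once $Y,Z$ are normalized. Indeed, for data with $Q=J_3=0$, subtracting a large constant from $P$ at fixed $(\Phi,\Psi)$ makes the left-hand side of~\eqref{eq:par} arbitrarily small. The dependence on the initial orbit metric is not displayed in \cite[Theorem~1.2]{LL}, but it appears in \cite[Lemma~8.10]{LL}.

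If the initial hypothesis is written in the frame, as $|T_{02}|+|T_{03}|\leq C^\parallel N^0$ (compare \cite[Theorem~8.1]{LL}), then assertions 2--4 hold with $C$ independent of $\tau_*$. To see this, write $\tau_*=Q_*+ie^{-P_*}$ and use the local coordinates $y'=e^{P_*/2}(y+Q_*z)$ and $z'=e^{-P_*/2}z$. They preserve the form of the metric and the frame, and they replace $\tau_*$ by $i$. Proposition~\ref{prop:pointwise}, which does not use~\eqref{eq:par}, bounds the new $P,Q$. Thus \eqref{eq:par} holds initially for $\partial_{y'},\partial_{z'}$ with a controlled constant, and the proof applies unchanged.

\subsubsection{The particle law}

The chain rule behind~\eqref{eq:chain} is exact when $\chi$ is built from $\beta,\zeta,g$ alone and $A$ contains all its $\zeta$-derivatives. Under (H2), it is also exact when $\chi$ depends on $\beta$ only through $\beta\cdot\beta$, as in the examples of \cite[Remark~6.5]{LL}. Any other dependence on $\pi^\parallel$ can produce an extra term, since this tensor is not parallel. For such potentials we take the particle law, which is included in the description of the models in \cite[Theorem~1.1]{LL}, as a defining equation. Assertion~1 requires such a law: a non-zero momentum per particle grows along the flow wherever $N^0>0$ and $\dive N<0$.

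\subsubsection{Convexity}

Condition (H4) serves only to bound the integral of $\delta$ in the particle-production model, through~\eqref{eq:tangent}. That inequality is equivalent to
\[
\phi^0(\bar\Xi)\geq\phi^0(\Xi)+\partial_\Xi\phi^0(\Xi)\cdot(\bar\Xi-\Xi).
\]
The hyperbolicity condition in \cite[Definition~5.1]{LL} makes the Hessian of $\phi^0$ positive for all future timelike $\beta$ and all $\zeta\in\mathscr F$. If $\mathscr F$ is star-shaped about $0$, as in the examples of~\cite{LL}, the inequality follows from Taylor's formula on the segment from $\Xi$ to $\bar\Xi$, and (H4) need not be assumed separately. On other domains a positive Hessian gives only local convexity, and we rely on the convexity requirement of \cite[Section~5.1]{LL} in its global sense.

\begin{thebibliography}{99}

\bibitem{A} H.~Andr\'easson, Global foliations of matter spacetimes with Gowdy symmetry, Commun. Math. Phys. 206 (1999), 337--365.

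\bibitem{ARW} H.~Andr\'easson, A.D.~Rendall, and M.~Weaver, Existence of CMC and constant areal time foliations in $T^2$ symmetric spacetimes with Vlasov matter, Comm. Partial Differential Equations 29 (2004), 237--262.

\bibitem{BCIM} B.K.~Berger, P.T.~Chru\'sciel, J.~Isenberg, and V.~Moncrief, Global foliations of vacuum spacetimes with $T^2$ isometry, Ann. Physics 260 (1997), 117--148.

\bibitem{BJ} F.~Bouchut and F.~James, One-dimensional transport equations with discontinuous coefficients, Nonlinear Anal. 32 (1998), 891--933.

\bibitem{D} C.M.~Dafermos, \emph{Hyperbolic conservation laws in continuum physics}, 4th edition, Springer, 2016.

\bibitem{GL} R.~Geroch and L.~Lindblom, Dissipative relativistic fluid theories of divergence type, Phys. Rev. D 41 (1990), 1855--1861.

\bibitem{G} N.A.~Gusev, On the one-dimensional continuity equation with a nearly incompressible vector field, arXiv:1610.08848.

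\bibitem{LL1} B.~Le Floch and P.G.~LeFloch, Stability and instability of torus-symmetric Einstein spacetimes with square-integrable connection, arXiv:2605.31585.

\bibitem{LL} B.~Le Floch and P.G.~LeFloch, Finite-energy spacetimes with torus symmetry. Cauchy stability of Einstein--Euler and Einstein--Navier--Stokes areal flows, arXiv:2608.31171.

\bibitem{LR} P.G.~LeFloch and A.D.~Rendall, A global foliation of Einstein--Euler spacetimes with Gowdy-symmetry on $T^3$, Arch. Ration. Mech. Anal. 201 (2011), 841--870.

\bibitem{LS} P.G.~LeFloch and J.~Smulevici, Weakly regular $T^2$-symmetric spacetimes. The global geometry of future Cauchy developments, J. Eur. Math. Soc. 17 (2015), 1229--1292.

\bibitem{W} M.~Weaver, On the area of the symmetry orbits in $T^2$ symmetric spacetimes with Vlasov matter, arXiv:gr-qc/0308055.

\end{thebibliography}

\appendix

\section{Derivation of the field equations}\label{sec:appendix}

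\subsubsection{The connection}

We prove Proposition~\ref{prop:equations}. Set $u=e_1(\log\Omega)$, $v=e_0(\log(\Omega\lambda))$, $r=1/(t\Omega)$, and $(r_0,r_1)=(r,0)$. From~\eqref{eq:frame} we have $[e_2,e_3]=0$ and, for $a=0,1$,
\[
[e_0,e_1]=ue_0-ve_1-K,\qquad
[e_a,e_2]=-\tfrac12(r_a+P_a)e_2,\qquad
[e_a,e_3]=-\tfrac12(r_a-P_a)e_3-Q_ae_2 .
\]
For $X$ tangent to the orbits, Koszul's formula gives
\begin{align*}
\nabla_{e_0}e_0&=ue_1,&\nabla_{e_1}e_0&=ve_1+\tfrac12K,&\nabla_Xe_0&=\tfrac12g(K,X)e_1+B_0X,\\
\nabla_{e_0}e_1&=ue_0-\tfrac12K,&\nabla_{e_1}e_1&=ve_0,&\nabla_Xe_1&=\tfrac12g(K,X)e_0+B_1X,
\end{align*}
where, in the basis $(e_2,e_3)$,
\[
B_a=\frac12\begin{pmatrix}r_a+P_a&Q_a\\Q_a&r_a-P_a\end{pmatrix},
\qquad \tr(B_aB_b)=\tfrac12(r_ar_b+P_aP_b+Q_aQ_b).
\]
Thus $\theta:=\dive e_0=v+r$ and $\dive e_1=u$. By~\eqref{eq:div}, invariant fields tangent to the orbits have no divergence. The term $t\Omega\sigma\pi^\parallel$ in~\eqref{eq:system} affects only the $22$ and $33$ components of the Einstein tensor.

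\subsubsection{Two Gauss equations}

Locally, the slices of constant $t$ and of constant $x$ have metrics $ds^2+\gamma(s)$ and $-ds^2+\gamma(s)$, where $\gamma(s)$ is the flat orbit metric. The scalar curvature of $\pm ds^2+\gamma(s)$ is $\mp\bigl(2\partial_s\tr B+(\tr B)^2+\tr B^2\bigr)$, with $B=\frac12\gamma^{-1}\partial_s\gamma$. The two scalar curvatures are therefore $-\tr B_1^2$ and $2e_0r+r^2+\tr B_0^2$. The contracted Gauss equations for the normals $e_0$ and $e_1$ read
\begin{align}
2T_{00}&=-\tr B_1^2+\theta^2-\bigl(v^2+\tfrac12|K|^2+\tr B_0^2\bigr),\label{eq:gauss}\\
2T_{11}&=-\bigl(2e_0r+r^2+\tr B_0^2\bigr)+u^2-\bigl(u^2-\tfrac12|K|^2+\tr B_1^2\bigr),\notag
\end{align}
where the last parentheses are $\tr(\nabla e_0\circ\nabla e_0)$ and $\tr(\nabla e_1\circ\nabla e_1)$. Since $e_0r=-r^2-r\,e_0(\log\Omega)$, these equations become
\[
M^{00}=2rv+\tfrac12r^2,\qquad M^{11}=2r\,e_0(\log\Omega)+\tfrac12r^2 .
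\]
They give \eqref{eq:lambda}, the first equation in~\eqref{eq:lapse}, and the relation $2\Omega\theta=\sgn(t)\,h$.

\subsubsection{The Ricci identity}

The remaining equations are instances of
\[
\Ric(U,V)=\dive(\nabla_UV)-U(\dive V)-\tr(\nabla U\circ\nabla V).
\]
\begin{itemize}
\item Take $(U,V)=(e_1,e_0)$. Since $e_1r=-ur$, we find
\[
T_{01}=(e_1v+uv)-(e_1v-ur)-\bigl(uv+\tr(B_0B_1)\bigr).
\]
That is, $2ru=-M^{01}$, which is the second equation in~\eqref{eq:lapse}.

\item Take $(U,V)=(X,e_a)$ with $X\in\{Y,Z\}$, and let $\kappa=g(K,X)$. The map $\nabla X$ is skew, and $\nabla_{e_a}X=\nabla_Xe_a$. The map $\nabla e_0$ is symmetric apart from its term $e_0\mapsto ue_1$, and $\nabla e_1$ is symmetric apart from its term $e_1\mapsto ve_0$. The traces for $a=0,1$ are thus $u\kappa/2$ and $v\kappa/2$. We obtain
\[
2T(X,e_0)=(e_1\kappa+u\kappa)-u\kappa=e_1\kappa,\qquad
2T(X,e_1)=(e_0\kappa+\theta\kappa)-v\kappa=e_0\kappa+r\kappa,
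\]
which is~\eqref{eq:twist}.

\item Take $U=V=e_0$, which gives Raychaudhuri's identity. Using \eqref{eq:gauss} and $\Ric(e_0,e_0)=\frac12(T_{00}+T_{11}+T_{22}+T_{33})+t\Omega\sigma$, we get
\[
\dive(\theta e_0-ue_1)=\theta^2-\tr(\nabla e_0\circ\nabla e_0)-\Ric(e_0,e_0)
=2T_{00}+\tr B_1^2-\Ric(e_0,e_0)=\tfrac12S-t\Omega\sigma .
\]
Since $|t|\Omega\lambda\theta=\frac12t\lambda h$, integrating \eqref{eq:div} over $\Sbb^1$ gives~\eqref{eq:energy}. \qed
\end{itemize}

\end{document}
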